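\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Muk}{\tilde{\mathrm{H}}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Stwo}{\mathfrak{S}_2}
\newcommand{\MBE}{\mathfrak{M}_{\mathrm{BE}}}
\newcommand{\MK}{\mathfrak{M}_{\mathrm{K3}}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\M}{M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
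\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The classification of Bridgeland--Enriques realizable K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines the projective K3 surfaces, of arbitrary Picard rank, that carry an Enriques category with an invariant stability condition. The answer is a congruence condition on the self-intersections of divisors. It holds exactly for the polarized limits of Bridgeland--Enriques general K3 surfaces, and for every K3 surface of Picard rank at least $12$. We also determine the Gushel--Mukai fourfolds whose Kuznetsov component is equivariantly equivalent to the derived category of a Bridgeland--Enriques general K3 surface.
\end{abstract}

\maketitle

\section{Introduction}
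This article studies the existence of Enriques categories over a given K3 surface. In the sense of Bayer and Perry \cite{BP23}, such a category is the equivariant category $\Db(S)_{\Stwo}$ of an action generated by a non-symplectic involution of $\Db(S)$. The following notion comes from \cite[Appendix A]{Liu}.

\begin{definition}
A \emph{Bridgeland--Enriques involution} on a K3 surface $S$ is an autoequivalence $\Pi$ of $\Db(S)$ that generates an $\Stwo$-action, acts by $-1$ on $\mathrm{H}^{2,0}(S)$, and fixes a stability condition in Bridgeland's component $\Stab^\dag(S)$. If one exists, $S$ is called \emph{Bridgeland--Enriques realizable}.
\end{definition}

Call an integer $t\geq1$ \emph{admissible} if $-1$ is a square modulo $t$. Equivalently, $t$ is a sum of two coprime squares, or $t$ is divisible neither by $4$ nor by a prime $p\equiv3\pmod 4$. By Fan--Lai \cite{FL23} and Liu \cite{Liu}, a K3 surface of Picard rank one and degree $2t$ is Bridgeland--Enriques realizable exactly when $t$ is admissible. For these $t$, Liu extends the involutions over a dense open subset $\MBE(2t)$ of the moduli space $\MK(2t)$, whose members are called \emph{Bridgeland--Enriques general}. The appendix of \cite{Liu} gives further realizable surfaces, among them one that is not Bridgeland--Enriques general for any polarization, and leaves the classification open.

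\subsection{Realizable K3 surfaces}
Our first result is this classification.

\begin{theorem}\label{main1}
For a K3 surface $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is Bridgeland--Enriques realizable.
\item No prime $p\equiv3\pmod4$ divides $D^2$ for all $D\in\NS(S)$, and some $D\in\NS(S)$ satisfies
$$D^2\equiv2\pmod 8\qquad\text{or}\qquad D^2\equiv4\pmod{16}.$$
\item $S$ has a polarization $H$ of degree $2t$ with $t$ admissible. In other words, $(S,H)$ lies in the closure of $\MBE(2t)$ in $\MK(2t)$.
\item The algebraic Mukai lattice of $S$ contains two orthogonal vectors of square $2$.
\item Some moduli space $\M_\sigma(v)$, with $v$ primitive, $v^2\geq2$ and $\sigma\in\Stab^\dag(S)$ generic for $v$, has an anti-symplectic birational involution acting trivially on the discriminant group of $\mathrm{H}^2(\M_\sigma(v),\bz)$.
\end{enumerate}
When they hold, one can take $v^2=2$ in \textup{(5)}.
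\end{theorem}

So the closures of the Bridgeland--Enriques general loci contain every realizable surface, and all their boundary points are realizable. The implication (5) $\Rightarrow$ (1) was proved in \cite[Proposition A.7]{Liu} for biregular involutions with a fixed point.

\begin{corollary}\label{rank12}
Every K3 surface of Picard rank at least $12$ is Bridgeland--Enriques realizable. In each Picard rank from $1$ to $11$ there is one that is not.
\end{corollary}

\subsection{Gushel--Mukai fourfolds}
For $t\geq2$, the involution attached to a Bridgeland--Enriques general surface has an invariant lattice of rank two. Our second result recognizes these involutions among all involutions with this property.

\begin{theorem}\label{main2}
Let $\Pi$ be a Bridgeland--Enriques involution on $S$ whose invariant lattice $L$ has rank two. The following are equivalent.
\begin{enumerate}
\item There is an $\Stwo$-equivariant equivalence $\Db(S)\cong\Db(S')$ for a Bridgeland--Enriques general K3 surface $(S',H)$ of degree at least $4$.
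\item $L$ is not an orthogonal direct summand of the algebraic Mukai lattice of $S$.
\end{enumerate}
\end{theorem}

The Kuznetsov component $\mathcal{C}_X$ of a Gushel--Mukai fourfold $X$ has a canonical $\Stwo$-action \cite{KP17}. Following \cite{Liu}, we say that $X$ is \emph{Hodge-special of first type} if $\mathrm{H}^{2,2}(X,\bz)$ has a primitive sublattice of rank three, containing the classes from the Grassmannian, whose discriminant is $2t$ with $t\equiv1,2\pmod4$.

\begin{corollary}\label{GM}
For a Gushel--Mukai fourfold $X$, the following are equivalent.
\begin{enumerate}
\item $\mathcal{C}_X$ is $\Stwo$-equivariantly equivalent to the derived category of a Bridgeland--Enriques general K3 surface.
\item $X$ is Hodge-special of first type, and $\mathcal{C}_X$ is equivalent to the derived category of some K3 surface.
\end{enumerate}
\end{corollary}

The implication (1) $\Rightarrow$ (2) is \cite[Proposition 1.11]{Liu}. A converse is given in \cite[Theorem 1.12]{Liu} when $\mathrm{H}^{2,2}(X,\bz)$ has rank three, and the general case is left open there. The lattice part of our proof refines \cite[Theorem 3.6]{Per19}. The use of primes represented by binary forms is taken from that paper and from \cite[Section 3]{AT14}.

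\begin{remark}
We do not prove that every non-symplectic derived involution fixes a stability condition. If \cite[Conjecture A.4]{Liu} holds, Theorem \ref{main1} classifies all K3 surfaces carrying an Enriques category. None of the results above depends on that conjecture.
\end{remark}

\subsection{Organization}
Section \ref{sec2} explains how to lift a Hodge involution to an $\Stwo$-action. Section \ref{sec3} contains the lattice theory. Theorem \ref{main1} and Corollary \ref{rank12} are proved in Section \ref{sec4}, and Theorem \ref{main2} and Corollary \ref{GM} in Section \ref{sec5}.

\subsection{Conventions}
K3 surfaces are complex and projective, and polarizations are primitive. We write $\U$ for the hyperbolic plane and $\A_1^2=\langle2\rangle\oplus\langle2\rangle$. An admissible integer is $\equiv1\pmod4$ or $\equiv2\pmod8$, and its positive divisors are admissible.

\section{Involutions on Derived Categories}\label{sec2}
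In this section, we recall how Hodge isometries lift to $\Db(S)$, and give two criteria for an involution to generate a group action.

\subsection{Lifting Hodge isometries}
Let $\Muk(S,\bz)$ be the Mukai lattice. Its algebraic part $\Num(S)=\bz\oplus\NS(S)\oplus\bz$ has signature $(2,\rho(S))$, with $(r,D,s)^2=D^2-2rs$. A \emph{root} is a class $\delta\in\Num(S)$ with $\delta^2=-2$.

The vectors of $\Num(S)_\bc$ whose real and imaginary parts span a positive definite plane form two connected components, exchanged by complex conjugation. Let $\PP^+(S)$ be the one containing $\exp(i\omega)$ for $\omega$ ample. Let $\PP^+_0(S)\subset\PP^+(S)$ consist of the vectors orthogonal to no root. We write the central charge of $\sigma$ as $\langle\pi(\sigma),-\rangle$.

\begin{theorem}\label{known}
Let $S$ and $S'$ be K3 surfaces.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Bri08})} The map $\pi\colon\Stab^\dag(S)\to\PP_0^+(S)$ is a covering. The autoequivalences that preserve $\Stab^\dag(S)$ and act trivially on $\Muk(S,\bz)$ act simply transitively on each fibre.
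\item \textup{(\cite[Appendix]{Har12}, with the derived Torelli theorem)} A Hodge isometry $\Muk(S,\bz)\to\Muk(S',\bz)$ taking $\PP^+(S)$ to $\PP^+(S')$ is induced by an equivalence taking $\Stab^\dag(S)$ to $\Stab^\dag(S')$.
\item \textup{(\cite{BM14})} Let $v\in\Num(S)$ be primitive with $v^2=2n-2\geq2$, and let $\sigma\in\Stab^\dag(S)$ be generic for $v$, meaning that no object of class $v$ is strictly $\sigma$-semistable. Then $\M_\sigma(v)$ is a projective hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type, and its second cohomology is Hodge isometric to $v^\perp$.
\end{enumerate}
\end{theorem}

The next consequence is due to Huybrechts \cite{Huy16}.

\begin{lemma}\label{lift}
Let $\sigma\in\Stab^\dag(S)$, and let $\tau$ be a Hodge isometry of $\Muk(S,\bz)$ with $\tau^2=\id$ that fixes $\pi(\sigma)$. There is a unique autoequivalence $\Pi$ that induces $\tau$ and fixes $\sigma$. It satisfies $\Pi^2\cong\id$, and its conjugacy class depends only on $\tau$ and $\pi(\sigma)$.
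\end{lemma}

\begin{proof}
The isometry $\tau$ preserves $\PP^+(S)$, so it has a lift $\Phi$ preserving $\Stab^\dag(S)$. Then $\Phi\sigma$ and $\sigma$ lie in the same fibre of $\pi$, and exactly one deck transformation $\Psi$ satisfies $\Psi\Phi\sigma=\sigma$. Put $\Pi=\Psi\Phi$. Its square is a deck transformation with a fixed point, hence trivial. Moving $\sigma$ in its fibre conjugates $\Pi$ by a deck transformation.
\end{proof}

\subsection{Group actions}
Let $\Pi$ be an autoequivalence with $\Pi^2\cong\id$. Fix an isomorphism $\theta\colon\Pi^2\to\id$ of Fourier--Mukai kernels. The kernel of $\Pi$ is simple, so the two resulting isomorphisms $\Pi^3\to\Pi$ satisfy
$$\Pi\theta=\varepsilon\cdot\theta\Pi\qquad\text{for some }\varepsilon\in\bc^\times.$$
The pair $(\Pi,\theta)$ is an $\Stwo$-action exactly when $\varepsilon=1$; see \cite{BO23}. Rescaling $\theta$ gives an isomorphic action, because every scalar has a square root. Thus an equivalence conjugating the generators of two actions can always be made equivariant.

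Criterion (a) below is due to Beckmann and Oberdieck \cite{BO23}. Criterion (b) is a sign computation of Frobenius--Schur type, and needs no invariant object.

\begin{proposition}\label{action}
Suppose that $\Pi^2\cong\id$ and that the induced isometry $\tau$ acts by $-1$ on $\mathrm{H}^{2,0}(S)$. Then $\Pi$ generates an $\Stwo$-action in each of the following cases:
\begin{itemize}
\item[(a)] some object $E$ with $\operatorname{End}(E)=\bc$ satisfies $\Pi E\cong E$;
\item[(b)] $\langle w,\tau w\rangle$ is odd for some $w\in\Num(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose an isomorphism $\varphi\colon\Pi E\to E$ and write $\varphi\circ\Pi\varphi=c\,\theta_E$. Computing $\varphi\circ\Pi\varphi\circ\Pi^2\varphi$ in two ways gives
$$c\,\varphi\circ\Pi\theta_E=c\,\theta_E\circ\Pi^2\varphi=c\,\varphi\circ\theta_{\Pi E},$$
so $\varepsilon=1$.

(b) We use the traces $\tr_E\colon\Ext^2(E,E)\to\mathrm{H}^2(S,\mathcal{O}_S)$. They are graded cyclic and define the perfect pairings of Serre duality. They are also functorial: $\tr_{\Pi E}(\Pi f)=\tau(\tr_Ef)$. This follows from the functoriality of Hochschild homology \cite{CW10} and its compatibility with the action on cohomology \cite[Theorem 1.2]{MS09}. In our case it reads $\tr_{\Pi E}(\Pi f)=-\tr_E(f)$.

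Take an object $F$ with Mukai vector $w$. The map $b\mapsto\theta_F\circ\Pi b$ identifies $\Ext^j(F,\Pi F)$ with $\Ext^j(\Pi F,F)$, which is dual to $\Ext^{2-j}(F,\Pi F)$. Since $\chi(F,\Pi F)=-\langle w,\tau w\rangle$ is odd, the space $\Ext^1(F,\Pi F)$ has odd dimension. It carries the nondegenerate form
$$B(a,b)=\tr_F(\theta_F\circ\Pi b\circ a).$$
Apply $\Pi$, then the naturality of $\theta$, then graded cyclicity:
\begin{align*}
B(a,b)&=-\tr_{\Pi F}(\Pi\theta_F\circ\Pi^2b\circ\Pi a)
=-\varepsilon\tr_{\Pi F}(\theta_{\Pi F}\circ\Pi^2b\circ\Pi a)\\
&=-\varepsilon\tr_{\Pi F}(b\circ\theta_F\circ\Pi a)
=\varepsilon\tr_F(\theta_F\circ\Pi a\circ b)=\varepsilon B(b,a).
\end{align*}
Hence $\varepsilon=\pm1$. A space of odd dimension has no nondegenerate alternating form, so $\varepsilon=1$.
\end{proof}

\section{Lattices and Admissible Integers}\label{sec3}
In this section, we prove the two arithmetic statements behind the main theorems.

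\subsection{Two-elementary lattices}
A nondegenerate lattice $L$ is \emph{$2$-elementary} if $2L^\vee\subset L$. The following lemma can be read off from Nikulin's classification \cite{Nik79}. We include a direct proof.

\begin{lemma}\label{split}
An indefinite even $2$-elementary lattice $L$ has an orthogonal direct summand isometric to $\U$, $\U(2)$ or $\langle2\rangle\oplus\langle-2\rangle$.
\end{lemma}

\begin{proof}
We first show that $L$ is isotropic. In rank two, the determinant divides $4$ and is $\equiv0,3\pmod4$. So it is $-1$ or $-4$, and $L$ is isotropic.

In higher rank, $L$ is isotropic over $\br$, and over $\bq_p$ for odd $p$ because it is unimodular there. By the Hasse--Minkowski theorem it remains to consider $\bq_2$. In rank at least five there is nothing to prove. In rank three, the number of anisotropic places is even, so $L$ is isotropic at $2$. In rank four, anisotropy at $2$ would make $\det L=\pm2^k$ a square in $\bq_2$, hence in $\bq$. Then $L_\bq$ would be similar to the norm form of a quaternion algebra ramified only at $2$, which does not exist.

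Let $e\in L$ be primitive and isotropic, with $\langle e,L\rangle=d\bz$. The class of $e/d$ in $L^\vee/L$ has order $d$, so $d\leq2$. If $d=1$, then $e$ lies in a copy of $\U$, which splits off.

If $d=2$, choose $y\in L^\vee$ with $\langle e,y\rangle=1$, and put $P=\bz e+\bz(2y)\subset L$. The Gram matrix of $P$ is $\left(\begin{smallmatrix}0&2\\2&2c\end{smallmatrix}\right)$ for some $c\in\bz$. So $P$ is $\U(2)$ for even $c$ and $\langle2\rangle\oplus\langle-2\rangle$ for odd $c$. Moreover $P^\vee=\frac12P\subset L^\vee$. Hence the orthogonal projection of $L$ to $P_\bq$ lands in $P$, and $P$ splits off.
\end{proof}

\begin{proposition}\label{dichotomy}
An even $2$-elementary lattice $L$ of signature $(2,r)$ contains a sublattice isometric to $\A_1^2$ or to $\U(2)^2$. If $r=0$, then $L\cong\A_1^2$.
\end{proposition}

\begin{proof}
If $r=0$, then $\det L=4$, and $\A_1^2$ is the only positive definite even binary lattice of this determinant.

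Let $P$ be one of the three lattices of Lemma \ref{split}. We claim that $\langle2\rangle\oplus P$ contains $\A_1^2$. This is clear when $P$ represents $2$. For $P=\U(2)$ with isotropic basis $e,f$, take the vectors $g+e$ and $g-f$, where $g$ generates $\langle2\rangle$.

If $r=1$, Lemma \ref{split} gives $L\cong\langle2\rangle\oplus P$. If $r\geq2$, two applications of the lemma give $P_1\oplus P_2\subset L$. When some $P_j$ is $\langle2\rangle\oplus\langle-2\rangle$, the claim applies. Otherwise both $P_j$ contain $\U(2)$.
\end{proof}

\subsection{Admissible values of quadratic forms}
We say that an integer-valued quadratic form $Q$ satisfies $(*)$ if
\begin{itemize}
\item no prime $p\equiv3\pmod4$ divides all values of $Q$, and
\item some value of $Q$ is $\equiv1\pmod4$ or $\equiv2\pmod8$.
\end{itemize}
Any form with an admissible value satisfies $(*)$. Condition (2) of Theorem \ref{main1} is $(*)$ for $Q(D)=D^2/2$.

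We use Weber's theorem \cite{Web82}: a primitive nondegenerate integral binary form that is not negative definite represents infinitely many primes. If the discriminant is a square, the form is equivalent to $x(\alpha x+\beta y)$ with $\alpha,\beta$ coprime, and this is Dirichlet's theorem.

\begin{proposition}\label{primes}
Let $Q$ be an integer-valued quadratic form satisfying $(*)$ on a free abelian group $M$ of rank $\rho$. Assume that its signature is $(\rho,0)$ or $(1,\rho-1)$. Then $Q$ takes an admissible value on a primitive vector.

If $\rho\geq2$, let $C\subset M_\br$ be a nonempty open cone on which $Q$ is positive. Then there are an admissible integer $c$ and a nondegenerate sublattice $P\subset M$ of rank two meeting $C$, such that $Q|_P$ represents $cp$ for infinitely many primes $p\equiv1\pmod4$.
\end{proposition}

\begin{proof}
Let $m$ be the greatest common divisor of the values of $Q$. By $(*)$ it is admissible, which settles the case $\rho=1$. For $\rho\geq2$ it suffices to prove the second assertion, since all positive divisors of $cp$ are admissible.

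Choose $x_0$ with $Q(x_0)\equiv1\pmod4$ or $Q(x_0)\equiv2\pmod8$. After adding a suitable vector of $8M$, we may assume $x_0\in C$. Write $Q(x_0)=cu$ with $c\in\{m,2m\}$ and $u$ odd. Then $c$ is admissible, as $4\nmid Q(x_0)$. The odd parts of $Q(x_0)$ and of $c$ are both $\equiv1\pmod4$, so $u\equiv1\pmod4$.

The form $Q/m$ is primitive. By the Chinese remainder theorem there is $y\in M$, not proportional to $x_0$, with $Q(y)/m$ prime to $u$. Put $P=\bz x_0+\bz(8y)$, which is nondegenerate by the assumption on the signature. Let $\beta=Q(x_0+y)-Q(x_0)-Q(y)$, a multiple of $m$. Then
$$\frac1cQ(ax_0+8by)=ua^2+\frac{8\beta}{c}\,ab+\frac{64\,Q(y)}{c}\,b^2$$
is an integral form congruent to $a^2$ modulo $4$. It is primitive, because its last coefficient is prime to $u$. So it represents infinitely many odd primes, and these are all $\equiv1\pmod4$.
\end{proof}

\section{Realizable K3 Surfaces}\label{sec4}
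In this section, we prove Theorem \ref{main1} and Corollary \ref{rank12}.

\begin{definition}
A Hodge isometry $\tau$ of $\Muk(S,\bz)$ is a \emph{positive involution} if $\tau^2=\id$, if $\tau$ acts by $-1$ on $\mathrm{H}^{2,0}(S)$, and if its invariant lattice $L$ contains a positive definite plane.
\end{definition}

The lattice $L$ is orthogonal to $\mathrm{H}^{2,0}(S)$. So it lies in $\Num(S)$ and has signature $(2,r)$ for some $r$. It is $2$-elementary: since $\Muk(S,\bz)$ is unimodular, every element of $L^\vee$ is the projection $\frac12(y+\tau y)$ of an integral class $y$. A Bridgeland--Enriques involution fixing $\sigma$ induces a positive involution, because $\pi(\sigma)\in L_\bc$.

\subsection{From involutions to polarizations}

\begin{proposition}\label{necessary}
If $\Muk(S,\bz)$ has a positive involution, then $D^2/2$ is admissible for some $D\in\NS(S)$.
\end{proposition}

\begin{proof}
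Since $(0,D,s)^2=D^2$, it suffices to find a vector of rank zero in $L$ whose square is twice an admissible integer. We apply Proposition \ref{dichotomy}.

Suppose that $L$ contains orthogonal vectors $v_1,v_2$ of square $2$. By the Hodge index theorem their ranks are not both zero. Write $(\rk v_1,\rk v_2)=(kx,ky)$ with $x,y$ coprime. Then $yv_1-xv_2$ has rank zero and square $2(x^2+y^2)$.

Suppose that $L$ contains $\U(2)^2$. Identify this lattice with the integral $2\times2$ matrices $A$, with square $4\det A$. On it, the rank function has the form $A\mapsto\tr(BA)$ for an integral matrix $B$. Left and right multiplication by $\mathrm{SL}_2(\bz)$ are isometries, so by the elementary divisor theorem we may assume that $B$ is diagonal. Then the class corresponding to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ has rank zero and square $4$.
\end{proof}

\begin{proposition}\label{ample}
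If $Q(D)=D^2/2$ satisfies $(*)$ on $\NS(S)$, then $S$ has a polarization of degree $2t$ with $t$ admissible.
\end{proposition}

\begin{proof}
For $\rho(S)=1$ this is Proposition \ref{primes}. Otherwise, apply that proposition with $C$ the ample cone. Put $d=|\det P|$, and choose $x\in P$ with $x^2=2cp$ for a prime $p\equiv1\pmod4$ larger than $2c$ and $2d^2$.

We claim that $x$ is orthogonal to no $(-2)$-class $\delta\in\NS(S)$. Otherwise, let $\delta_P\in P^\vee$ be the projection of such a class. It is nonzero, since $P$ contains an ample class. Both $\delta_P$ and $\delta-\delta_P$ lie in the negative definite space $x^\perp$, so $-2\leq\delta_P^2<0$. Thus $z=d\,\delta_P\in P$ is orthogonal to $x$ and satisfies $0<|z^2|\leq2d^2$. If $k$ is the index of $\bz x\oplus\bz z$ in $P$, then
$$2cp\,|z^2|=k^2d.$$
The $p$-adic valuation is one on the left and even on the right, a contradiction.

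So a product of reflections in $(-2)$-classes takes $x$ or $-x$ to an ample class. The primitive class on its ray has degree $2t$ with $t$ dividing $cp$.
\end{proof}

\subsection{From polarizations to involutions}
The vectors in the next lemma appear, in other coordinates, in \cite[Section 3.2]{Liu}.

\begin{lemma}\label{vectors}
If $S$ has a polarization $H$ of degree $2t$ with $t$ admissible, then $\Num(S)$ contains two orthogonal vectors of square $2$.
\end{lemma}

\begin{proof}
Write $t=x^2+y^2$ with $x,y$ coprime. Choose integers $p,q$ with $xq-yp=1$, and put $m=p^2+q^2$. Set
$$v_1=(x,\,pH,\,mx-2q),\qquad v_2=(y,\,qH,\,my+2p).$$
The relation $xq-yp=1$ gives
$$x(mx-2q)=tp^2-1,\qquad y(my+2p)=tq^2-1,\qquad mxy+xp-yq=tpq.$$
These say that $v_1^2=v_2^2=2$ and $\langle v_1,v_2\rangle=0$.
\end{proof}

The involution with invariant lattice $\bz v_1\oplus\bz v_2$ fixes no point of $\PP_0^+(S)$ if some root is orthogonal to both vectors. This is what happens on the boundary of $\MBE(2t)$. We remove the obstruction by moving enough roots into the invariant lattice.

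\begin{lemma}\label{absorb}
Let $v_1,v_2\in\Num(S)$ be orthogonal vectors of square $2$. There is a positive involution $\tau$ fixing both, whose invariant lattice is orthogonal to no root.
\end{lemma}

\begin{proof}
Choose a maximal set $\delta_1,\dots,\delta_k$, possibly empty, of mutually orthogonal roots in $v_1^\perp\cap v_2^\perp$. The reflection $s_x$ in an algebraic class $x$ of square $\pm2$ is an integral Hodge isometry. Put
$$\tau=-s_{v_1}s_{v_2}s_{\delta_1}\cdots s_{\delta_k}.$$
It acts by $1$ on the span of $v_1,v_2,\delta_1,\dots,\delta_k$, and by $-1$ on the orthogonal complement. By maximality, the complement contains no root.
\end{proof}

\begin{proposition}\label{sufficient}
The involution $\tau$ of Lemma \ref{absorb} is induced by a Bridgeland--Enriques involution.
\end{proposition}

\begin{proof}
Let $L$ be the invariant lattice and put $v=v_1$. For $w\in\Num(S)$, write $w_L=\frac12(w+\tau w)$. We choose $\Omega$ in the nonempty open subset $\PP^+(S)\cap L_\bc$ of $L_\bc$ such that
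\begin{itemize}
\item $\langle\Omega,\delta\rangle\neq0$ for every root $\delta$;
\item $\langle\Omega,w\rangle\notin\br\langle\Omega,v\rangle$ for every $w\in\Num(S)$ with $w_L\notin\bq v$.
\end{itemize}
This is possible because $\delta_L\neq0$ for every root, so that we exclude only countably many proper real algebraic subsets. By the first condition, $\Omega=\pi(\sigma)$ for some $\sigma\in\Stab^\dag(S)$. Lemma \ref{lift} gives an involution $\Pi$ inducing $\tau$ and fixing $\sigma$. It remains to show that $\Pi$ generates an action.

Suppose first that $v=w+\tau w$ for some $w\in\Num(S)$. Squaring gives $1=w^2+\langle w,\tau w\rangle$. As $w^2$ is even, Proposition \ref{action}(b) applies.

Suppose now that there is no such $w$. We claim that $\sigma$ is generic for $v$. Otherwise, let $w$ be the class of a Jordan--H\"older factor of a strictly semistable object of class $v$. Then $\langle\Omega,w\rangle=\lambda\langle\Omega,v\rangle$ with $0<\lambda<1$, and the choice of $\Omega$ forces $w_L=\lambda v$. The class $2\lambda v=w+\tau w$ is integral and $v$ is primitive. So $\lambda=\frac12$ and $v=w+\tau w$, a contradiction.

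Therefore $\M_\sigma(v)$ is a fourfold of $\mathrm{K3}^{[2]}$-type, on which $\Pi$ induces an automorphism of order at most two. This automorphism has a fixed point, since $\chi(\mathcal{O}_{\M_\sigma(v)})=3$ is odd. A fixed point is a stable object $E$ with $\Pi E\cong E$, so Proposition \ref{action}(a) applies.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{necessary} gives (1) $\Rightarrow$ (2), Proposition \ref{ample} gives (2) $\Rightarrow$ (3), Lemma \ref{vectors} gives (3) $\Rightarrow$ (4), and Proposition \ref{sufficient} gives (4) $\Rightarrow$ (1).

Assume (5), and let $f$ be the birational involution. The Hodge isometry $f^*$ of $v^\perp$ acts trivially on the discriminant group, so it extends to an involution of $\Muk(S,\bz)$ fixing $v$. For $h$ ample, the class $h+f^*h\in v^\perp$ is invariant and has positive square. So the extension is a positive involution, and Proposition \ref{necessary} gives (2).

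Assume (4). Take $\tau$ as in Lemma \ref{absorb}, and let $Y=\M_\sigma(v_1)$ for any $\sigma$ generic for $v_1$. We use the Torelli theorem for $\mathrm{K3}^{[2]}$-type in the following form \cite[Theorems 1.6 and 6.18, Section 9]{Mar11}. The $(-2)$-classes of $\NS(Y)$ cut the positive cone into chambers, their reflections generate a group acting transitively on these chambers, and one chamber is the interior of the movable cone. A Hodge isometry of $\mathrm{H}^2(Y,\bz)$ preserving this chamber is induced by a unique birational automorphism.

The restriction of $\tau$ to $v_1^\perp\cong\mathrm{H}^2(Y,\bz)$ fixes $v_2$, and no root is anti-invariant. So it fixes a real class in the positive cone that is orthogonal to no $(-2)$-class, and hence preserves a chamber. A conjugate of it preserves the movable cone. This conjugate is induced by an anti-symplectic birational involution. The discriminant group has order two, so (5) holds with $v^2=2$.
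\end{proof}

\begin{proof}[Proof of Corollary \ref{rank12}]
Let $\rho=\rho(S)\geq12$. The discriminant group of $\NS(S)$ is isomorphic to that of the transcendental lattice, so it is generated by $22-\rho\leq\rho-2$ elements. Hence the intersection form is nonzero modulo every prime. For odd primes this gives the first half of $(*)$.

At the prime $2$, it gives classes $D,E$ with $D\cdot E$ odd. One of $Q(D)$, $Q(E)$, $Q(D+E)$ is odd, so after changing the pair we may assume that $Q(D)$ is odd. Then $Q(D+2E)\equiv Q(D)+2\pmod4$, and one of these two values is $\equiv1\pmod4$. So Theorem \ref{main1}(2) holds.

For $\rho\leq11$, every even lattice of signature $(1,\rho-1)$ is the N\'eron--Severi lattice of a K3 surface \cite[Corollary 2.9 and Remark 2.11]{Mor84}. The lattice $\langle6\rangle\oplus\langle-6\rangle^{\rho-1}$ violates $(*)$ at the prime $3$.
\end{proof}

\begin{example}
Let $\NS(S)=\langle8\rangle\oplus\langle-2\rangle$. The form $Q=4x^2-y^2$ is primitive, but its values are $\equiv0,3\pmod4$. So $S$ is not realizable, and the second half of $(*)$ cannot be dropped.
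\end{example}

\begin{example}
The surface of \cite[Example A.6]{Liu} has classes $D,E$ with $D^2=8$, $D\cdot E=6$ and $E^2=0$, and is not Bridgeland--Enriques general for any polarization. Its realizability follows at once from $(D+E)^2=20$.
\end{example}

\section{Gushel--Mukai Fourfolds}\label{sec5}
In this section, we prove Theorem \ref{main2} and Corollary \ref{GM}.

\subsection{Invariant lattices of rank two}
We recall the description of $\MBE(2t)$ for $t\geq2$ from \cite[Theorem 1.3 and Section 3.3]{Liu}. It is the union of open sets $\MBE(2t)_a$, indexed by the integers $1\leq a\leq t$ with $a^2+1=mt$ for some $m\in\bz$. A pair $(S,H)$ lies in $\MBE(2t)_a$ unless there are a divisor $D$ and an integer $0<r<\sqrt t$ with
\begin{equation}\label{NL}
D\cdot H=2ar,\qquad D^2=2mr^2-2.
\end{equation}
For $(S,H)\in\MBE(2t)_a$, the involution $\Pi_{t,a}$ fixes a stability condition $\sigma_{t,a}\in\Stab^\dag(S)$ with
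$$\pi(\sigma_{t,a})=\Omega_{t,a}:=\exp\Bigl(\frac{-a+i}{t}H\Bigr).$$
Its invariant lattice is a copy of $\A_1^2$ inside $\bz\oplus\bz H\oplus\bz$, and spans the same real plane as the real and imaginary parts of $\Omega_{t,a}$.

\begin{proposition}\label{ternary}
Let $L\cong\A_1^2$ be a primitive sublattice of $\Num(S)$ that is not an orthogonal direct summand. Then $L$ lies in a primitive sublattice $M\cong\U\oplus\langle2t\rangle$ of $\Num(S)$ with $t$ admissible. Moreover, one can choose the summand $\U$ to contain an isotropic vector $x$ whose pairings with an orthogonal basis of $L$ are coprime integers with squares adding up to $t$.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be an orthogonal basis of $L$, and define
$$Q(x)=\langle x,v_1\rangle^2+\langle x,v_2\rangle^2-2x^2\qquad\text{for }x\in\Num(S).$$
This is $-2$ times the square of the projection of $x$ to $L^\perp$. So $Q$ is a positive definite form on $\Num(S)/L$, and $L+\bz x$ has determinant $-2Q(x)$. We check that $Q$ satisfies $(*)$. Fix $e,f\in\Num(S)$ with $e^2=f^2=0$ and $\langle e,f\rangle=1$.

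Suppose that a prime $p\equiv3\pmod4$ divides all values of $Q$. The values $Q(e)$ and $Q(f)$ are sums of two squares, so $p$ divides the pairings of $e$ and $f$ with $v_1$ and $v_2$. Then $Q(e+f)\equiv-4\pmod p$, a contradiction.

Suppose next that no value of $Q$ is $\equiv1\pmod4$ or $\equiv2\pmod8$. The first assumption forces $\langle z,v_1\rangle\equiv\langle z,v_2\rangle\pmod2$ for all $z$. Call $z$ \emph{odd} if both pairings are odd. For odd $z$ one has $Q(z)\equiv2-2z^2\pmod8$, so the second assumption forces $z^2/2$ to be odd. In particular, $e$ and $f$ are not odd. As $L$ is not a summand, there is an odd class $z$. Then $z+e$, $z+f$ and $z+e+f$ are odd too. But
$$\tfrac12(z+e+f)^2-\tfrac12(z+e)^2-\tfrac12(z+f)^2+\tfrac12z^2=\langle e,f\rangle=1,$$
while the left side is a signed sum of four odd integers. This contradiction proves $(*)$.

By Proposition \ref{primes}, there is a class $x$, primitive modulo $L$, for which $t=Q(x)$ is admissible. Write $t=r_1^2+r_2^2$ with $r_1,r_2$ coprime. Comparing modulo $4$, we can order $r_1,r_2$ so that $r_j\equiv\langle x,v_j\rangle\pmod2$. After adding an element of $L$ to $x$, we have $\langle x,v_j\rangle=r_j$. The value $Q(x)$ is unchanged, so now $x^2=0$. Some vector of $L$ pairs to $1$ with $x$. Hence $x$ lies in a copy of $\U$ inside the primitive lattice $M=L+\bz x$. Since $\det M=-2t$, we get $M\cong\U\oplus\langle2t\rangle$.
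\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{dichotomy}, $L\cong\A_1^2$.

Assume (1). Then $L$ lies in a sublattice $\U\oplus\langle2t\rangle$ of $\Num(S)$ with $t$ admissible. If $L$ were an orthogonal summand of $\Num(S)$, it would be one of this sublattice. Then $8$ would divide $2t$, which is false. This proves (2).

Assume (2), and let $\sigma\in\Stab^\dag(S)$ be fixed by $\Pi$. Since $\pi(\sigma)\in L_\bc\cap\PP_0^+(S)$, no root is orthogonal to $L$. Take $M=\U\oplus\bz h$ and $x\in\U$ as in Proposition \ref{ternary}.

The complement of $\U$ in $\Muk(S,\bz)$ is a K3 lattice with a Hodge structure of K3 type. In it, $h$ is a primitive algebraic class of square $2t$. It is orthogonal to no algebraic $(-2)$-class there, since such a class would be a root orthogonal to $L$. By the surjectivity of the period map, there are a polarized K3 surface $(S',H)$ and a Hodge isometry
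$$g\colon\Muk(S,\bz)\to\Muk(S',\bz)\quad\text{with}\quad g(M)=\bz\oplus\bz H\oplus\bz,\quad g(x)=(0,0,-1).$$
Composing with $(r,D,s)\mapsto(r,-D,s)$ if necessary, we may assume that $g$ takes $\PP^+(S)$ to $\PP^+(S')$.

Write $g(v_j)=(r_j,p_jH,s_j)$, so that $r_1^2+r_2^2=t$. The vector $r_1g(v_2)-r_2g(v_1)$ has rank zero and square $2t$, which gives $r_1p_2-r_2p_1=\pm1$. The isotropic vector $g(v_1)+ig(v_2)$ equals $(r_1+ir_2)\exp(zH)$, where
$$z=\frac{p_1+ip_2}{r_1+ir_2}=\frac{-a\pm i}{t},\qquad a=-(r_1p_1+r_2p_2).$$
Taking absolute values shows that $a^2+1=t(p_1^2+p_2^2)$. Composing $g$ with multiplication by $\exp(kH)$ for a suitable $k\in\bz$, we arrange that $1\leq a\leq t$. Then $g(L)_\br$ is the plane of $\Omega_{t,a}$, and no root of $S'$ is orthogonal to $\Omega_{t,a}$.

The class $(t,-aH,a^2+1)$ is orthogonal to $\Omega_{t,a}$ and has square $-2t$, so $t\geq2$. A solution of \eqref{NL} would give a root $(r,-D,mr)$ orthogonal to $\Omega_{t,a}$. Therefore $(S',H)\in\MBE(2t)_a$.

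Lift $g$ to an equivalence $\Phi$ by Theorem \ref{known}(2). The involution $\Pi'=\Phi\Pi\Phi^{-1}$ induces the same isometry as $\Pi_{t,a}$, and fixes $\Phi\sigma\in\Stab^\dag(S')$. The vectors $\pi(\Phi\sigma)$ and $\Omega_{t,a}$ span the same oriented plane. The action of $\widetilde{\mathrm{GL}}{}^+(2,\br)$ commutes with autoequivalences, so $\Pi'$ also fixes a stability condition lying over $\Omega_{t,a}$. By Lemma \ref{lift}, $\Pi'$ is conjugate to $\Pi_{t,a}$. The resulting equivalence can be made equivariant, as noted in Section \ref{sec2}.
\end{proof}

\subsection{Kuznetsov components}

\begin{proof}[Proof of Corollary \ref{GM}]
By \cite[Proposition 1.11]{Liu}, only (2) $\Rightarrow$ (1) remains.

The generator of the $\Stwo$-action on $\mathcal{C}_X$ acts by $1$ on a canonical sublattice $L\cong\A_1^2$ of the Mukai lattice, and by $-1$ on $L^\perp$ \cite[Section 5.1]{Liu}. The stability conditions $\sigma$ constructed on $\mathcal{C}_X$ in \cite{PPZ22} are invariant under this action \cite{PPZ23}. Since $\mathcal{C}_X$ is equivalent to the derived category of a K3 surface, its algebraic Mukai lattice contains $\U$. By \cite[Theorem 1.9 and its proof]{PPZ22}, one can then choose $S$ and an equivalence $\mathcal{C}_X\cong\Db(S)$ so that all skyscraper sheaves are stable of the same phase for a small deformation of $\sigma$. It follows from \cite[Sections 10--11]{Bri08} that $\sigma\in\Stab^\dag(S)$. So the action is generated by a Bridgeland--Enriques involution on $S$ with invariant lattice $L$.

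By \cite[Section 3]{Per19}, a primitive rank three sublattice of $\mathrm{H}^{2,2}(X,\bz)$ of discriminant $2t$, containing the classes from the Grassmannian, corresponds to a primitive rank three sublattice of $\Num(S)$ of determinant $-2t$ containing $L$. As $X$ is of first type, there is one with $8\nmid2t$. So $L$ is not an orthogonal summand of $\Num(S)$, and Theorem \ref{main2} applies.
\end{proof}

\end{document}
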